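\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\items}{\mathcal{M}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\FFD}{\mathrm{FFD}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the 1-out-of-$\lfloor\frac{9}{11}n\rfloor$\\ Maximin Share Guarantee for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Huang and Segal-Halevi proved that the HFFD algorithm gives each of $n$ agents with additive costs a bundle of chores no costlier than her 1-out-of-$\lfloor\frac{9}{11}n\rfloor$ maximin share (MMS). Their proof combines an intricate reduction to First Fit Decreasing (FFD) with a long analysis of FFD by D\'osa, Li, Han and Tuza. We give
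\begin{itemize}
\item a self-contained proof of the same theorem, for every $n$, by a weighting argument of about three pages that needs neither ingredient;
\item a three-paragraph replacement for the reduction, for readers content to quote the FFD bound.
\end{itemize}
Both rest on one inequality satisfied by the bundles of a failed run. The same inequality yields exact MMS for factored instances in a few lines.
\end{abstract}

\section{Introduction}
A set $\items$ of indivisible chores is to be shared among $n$ agents, where agent $i$ pays $v_i(S)=\sum_{c\in S}v_i(c)$ for a bundle $S$. The maximin share of \citet{Budish} measures what an agent can secure by dividing the chores herself and taking the worst part. With $d$ parts, this is
\[
\MMS_i^d:=\min_{(S_1,\dots,S_d)}\ \max_j\ v_i(S_j),
\]
where the minimum ranges over partitions of $\items$. It is not always possible to keep every agent within $\MMS_i^n$ \citep{Aziz}, so one asks for less.

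\paragraph{1-out-of-$d$ MMS} Such an allocation charges every agent $i$ at most $\MMS_i^d$, and the aim is to make $d$ as large as possible. \citet{HSS} reached $d=\lfloor\frac34n\rfloor$. \citet{GHS} reached $d=\lfloor\frac9{11}n\rfloor$, using the Heterogeneous First Fit Decreasing (HFFD) algorithm of \citet{HL}.

The latter proof turns a failed run of HFFD into a failed run of FFD by shrinking one chore at a time. A shrunken chore can disturb earlier bundles. This is controlled by two lemmas of \citet{HS} when the free space in a bundle is small, and by a shifting argument when it is large. The contradiction then comes from the bound
\begin{equation}\label{eq:dosa}
\FFD(L)\le\tfrac{11}{9}\,\OPT(L)+\tfrac69
\end{equation}
of \citet{DLHT}, whose paper runs to nearly fifty pages. Here $\FFD(L)$ and $\OPT(L)$ are the numbers of bins used for a list $L$ by FFD and by an optimal packing.

\subsection{Our contributions}
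We reprove the theorem of \citet{GHS} in full: for every $n\ge2$, and for HFFD with arbitrary thresholds $\tau_i\ge \MMS_i^{\lfloor 9n/11\rfloor}$.
\begin{itemize}
\item {\bf A proof from first principles} (Section~\ref{sec:main}). We weigh the bundles of HFFD directly. A bundle that is too costly for the last agent only has more weight, so nothing has to be repaired. Three weight functions suffice, and the choice among them depends only on the leftover chore and on one bundle of two chores. No outside result is used.
\item {\bf A short reduction} (Section~\ref{sec:reduction}). We split the offending chore into copies of later chores instead of shrinking it. Earlier bundles have already refused those sizes, so they are undisturbed. Together with \eqref{eq:dosa}, this is a second proof of the theorem, independent of the first.
\end{itemize}
For identical agents the theorem says that $\FFD(L)\le\lceil\frac{11}9\OPT(L)\rceil$. Every proof must therefore establish or quote an $11/9$ bound for FFD. Section~\ref{sec:main} establishes one.

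\subsection{Further related work}
The idea of viewing a run of HFFD through the costs of its last agent is due to \citet{HL} and \citet{HS}. Our blocking condition is a numerical version of the First Fit Valid property of the latter paper.

Weight functions are the classical tool for FFD. They appear in the proofs of the ratio $11/9$ by \citet{Johnson}, \citet{Baker} and \citet{Yue}, whose additive terms $4$, $3$ and $1$ are too large for the present purpose, and in the proof of \eqref{eq:dosa}. We borrow from this literature the division into cases by the size of the last item, and the domination argument of Claim~\ref{cl:three} \citep{CGJ78}. The rounding in our Case~1 is in the spirit of the dual feasible functions of \citet{FS}. To our knowledge, the particular weighting argument below and the reduction by splitting are new.

\citet{LWZ} recently obtained $d=n-\tilde O(n^{2/3})$ by rounding fractional allocations. This is stronger for large $n$, but it is an asymptotic result and does not concern HFFD. We do not revisit the $15/13$ bound of \citet{GHS} for personalized bivalued costs; \citet{Zhang} has since shown that exact MMS allocations exist in that class.

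\section{Preliminaries}
Throughout, $n\ge2$ and, as in \citet{GHS}, all costs are positive.

\paragraph{IDO instances} An instance has identical order (IDO) if the chores can be numbered so that $v_i(c_1)\ge\dots\ge v_i(c_m)$ for all $i$. The standard reduction to this case \citep{BL,HL} goes as follows. Sort each agent's costs, which preserves her shares, and allocate the sorted instance. Then, for $j=m,\dots,1$, let the owner of $c_j$ take her cheapest remaining real chore. She chooses among $j$ chores, so she pays at most her $j$-th largest cost.

\paragraph{FFD algorithm} FFD takes items in nonincreasing order of size and puts each into the first bin that has room for it.

\paragraph{HFFD algorithm} The input is an IDO instance and thresholds $\tau_1,\dots,\tau_n$. Agent $i$ \emph{accepts} $S$ if $v_i(S)\le\tau_i$. In round $k=1,\dots,n$, HFFD starts with $A_k=\emptyset$ and scans the unallocated chores in order. It adds a chore to $A_k$ whenever some agent not yet served accepts the enlarged bundle. At the end of the scan, $A_k$ goes to an unserved agent who accepts it. HFFD \emph{fails} if a chore remains after round $n$.

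\subsection{Blocking sequences}
An \emph{item} has a positive size, and we write the same letter for both. The \emph{load} of a set of items is its total size.

\begin{definition}[Blocking sequence]
A \emph{blocking sequence} of length $n$ for capacity $C$ consists of disjoint finite sets of items $A_1,\dots,A_n$, called \emph{bundles}, and one further item $x$, the \emph{leftover}. An item is \emph{later} than $A_k$ if it is $x$ or lies in some $A_l$ with $l>k$. We require that every bundle $A_k$ \emph{rejects} every later item $z$, meaning that
\begin{equation}\label{eq:reject}
z+\sum_{a\in A_k,\ a\ge z}a\;>\;C.
\end{equation}
\end{definition}

The load of a bundle may exceed $C$. Condition \eqref{eq:reject} survives the deletion of a whole bundle, and also the deletion of all items smaller than $x$. We therefore always assume that \emph{$x$ is a smallest item}. Every bundle has load greater than $C-x$.

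\begin{proposition}\label{prop:block}
Suppose that HFFD fails, and let $\omega$ be the agent served last. With sizes given by $v_\omega$, the bundles $A_1,\dots,A_n$ and any unallocated chore form a blocking sequence for capacity $\tau_\omega$.
\end{proposition}
\begin{proof}
A chore $z$ later than $A_k$ was skipped in round $k$, while $\omega$ was still unserved. So $\omega$ did not accept $z$ together with the chores then in $A_k$, each of which costs her at least as much as $z$.
\end{proof}

\section{1-out-of-$\lfloor\frac{9}{11}n\rfloor$ MMS}\label{sec:main}
The theorem will follow at once from the next lemma.

\begin{lemma}\label{lem:main}
If all items of a blocking sequence of length $n$ for capacity $C$, including the leftover, fit into $d$ bins of capacity $C$, then $9n<11d$.
\end{lemma}

For the proof, take a counterexample with the least $d$ and fix its packing. The word \emph{bin} always refers to this packing, and \emph{bundle} to the sequence. Bundles of two, three and four items are called \emph{pairs}, \emph{triples} and \emph{quadruples}. We write a pair as $(a,b)$ with $a\ge b$, and the items of a bin as $s_1\ge s_2\ge\cdots$.

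\subsection{First reductions}

\begin{claim}\label{cl:three}
Every bin has at least three items.
\end{claim}
\begin{proof}
An empty bin could be dropped. Suppose that some bin has one or two items. If it holds only $x$, exchange $x$ with an item of $A_1$; thus we may assume that it meets a bundle. Let $A_k$ be the first bundle it meets, say in the item $p$. If the bin has a second item $q\notin A_k$, then $q$ is later than $A_k$. Since $p+q\le C$, condition \eqref{eq:reject} provides $q'\in A_k\setminus\{p\}$ with $q'\ge q$, and we move $q$ to the place of $q'$ in the packing. Now all items outside $A_k$ fit into the other $d-1$ bins. As $9(n-1)\ge11(d-1)$, deleting $A_k$ gives a smaller counterexample.
\end{proof}

Hence every item is at most $C-2x$, and every bundle has at least two items. We record two consequences of \eqref{eq:reject}.
\begin{itemize}
\item[(R1)] If a bundle rejects an item $z$ and has exactly $i$ items of size at least $z$, then $i\ge1$ and their load $S$ exceeds $\frac{i}{i+1}C$. Indeed, $S+z>C$ and $S\ge iz$. In particular, the largest item of the bundle exceeds $C/(i+1)$.
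\item[(R2)] If $z$ is later than a pair $(a,b)$, then $z\le a$, and either $z\le b$ or $z>C-a$.
\end{itemize}

\paragraph{A small leftover} If $x\le\frac2{11}C$, every bundle has load greater than $\frac9{11}C$. The total load is at most $dC$, so $9n<11d$.

\paragraph{A large leftover} If $x>C/4$, every bin has exactly three items, and all items are smaller than $C/2$. By (R2), the last pair consists of the two smallest items that lie in pairs. So any two items that lie in pairs have load greater than $C-x$, and cannot share a bin. If there are $p$ pairs, then $2p\le d$. Counting items gives $3n-p<3d$, whence $9n<\frac{21}2d<11d$.

\subsection{Weights}
There remains the range $\frac2{11}C<x\le\frac14C$. Scale the sizes so that
\[
C=36+x,\qquad 8<x\le12 .
\]
Then every bundle has load greater than $36$, while every proper subset of a bin has load at most $36$. A bin has at most five items, and five only if $x\le9$.

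We shall give each item $s$ a weight $w(s)$. The \emph{shortfall} of a bundle is the amount, if any, by which its weight is below $36$. It suffices to choose $w$ so that
\begin{center}
\emph{every bin weighs at most $44$, and the total shortfall is less than $w(x)$.}
\end{center}
The total weight is then greater than $36n$ and at most $44d$, which gives $9n<11d$.

The last bundle with $j$ items contains an item greater than $36/j$, which all earlier bundles reject. So (R1) gives:
\begin{itemize}
\item[(R3)] If a bundle has $j$ items and is not the last such bundle, then for some $i\in\{1,\dots,j\}$ its $i$ largest items each exceed $36/j$ and have load greater than $\frac i{i+1}C$.
\end{itemize}

Put $\beta=14$ if $x\le9$, and $\beta=C/3$ if $x>9$. In both cases $\beta\le C/3\le16<2x$. Call a pair $(a,b)$ \emph{light} if
\[
a\le18+x\quad\text{and}\quad b\le\beta .
\]
For $x>9$ the first condition always holds, since $a\le C-2x=36-x$. If light pairs exist, let $(g,y)$ be the last one. An earlier bundle rejects both $g$ and $y$, and no single item can reject $y$, because $y<2x$. This gives the first of the following facts, and (R2) gives the second.
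\begin{itemize}
\item[(L1)] Every bundle up to and including $(g,y)$ has an item of size at least $g$ and another of size at least $y$.
\item[(L2)] Every item later than $(g,y)$ is either at most $y$ or greater than $C-g\ge18$.
\end{itemize}
If $x\le9$ and a light pair exists, then $g>22>12+x$. So the three cases below are exhaustive.

\subsubsection*{Case 1: $x\le9$ and there is no light pair}
Let $w(s)=\lceil s\rceil-1$, with a bonus of $1$ if $s>18+x$. Every item weighs at least $8$.

\paragraph{Bins} Without the bonus, weights are integers strictly below the sizes. As $C\le45$, a bin with no bonus weighs at most $44$. If $s_1>18+x$, the other items have load less than $18$. Then there are exactly two of them, and $s_3<9$ weighs $8$. Since $s_1+s_2\le36$, the bin weighs at most $35+1+8=44$.

\paragraph{Bundles} A set of $i$ items whose load exceeds an integer $N$ weighs at least $N+1-i$. So the last pair, triple and quadruple have shortfalls at most $1$, $2$ and $3$, which total less than $8$. We check that no other bundle falls short.

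Five or more items weigh at least $40$. For any other bundle, with $j\le4$ items, apply (R3). If $i=j$, each item weighs at least the integer $36/j$. If $i<j$, then $C>44$ shows that the $i$ largest items weigh at least $22$, $28$ or $31$ for $i=1,2,3$ respectively. The remaining items bring this to $36$, except possibly for a pair $(a,b)$ with $a>22$. That pair is not light. So either $b>14$ and it weighs at least $22+14$, or $a$ has the bonus and it weighs at least $35+1$.

\subsubsection*{Case 2: $x>9$, and either there is no light pair or $g\le12+x$}
If there is no light pair, call $s$ \emph{medium} if $s>C/3$ and \emph{large} if $s>18$. Otherwise, call $s$ \emph{medium} if $s\ge y$ and \emph{large} if $s\ge g$. Under either definition:
\begin{itemize}
\item items above $C/3$ are medium, medium items exceed $24-x\ge12$, and large items exceed $18$;
\item a large item and two medium items do not fit in a bin, since $18+\frac23C>C$ in the first situation and $g+2y\ge g+y+x>C$ in the second.
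\end{itemize}
The weight of $s$ is given by the first column that applies:
\[
\begin{array}{c|ccccc}
s& >C/2&\text{large}&\text{medium}&>12&\text{otherwise}\\ \hline
w(s)&22&18&14&12&10
\end{array}
\]

\paragraph{Bins} With three items, $s_2\le18$, so $s_2$ and $s_3$ weigh at most $14$ each. If $s_1>C/2\ge12+x$, then $s_2+s_3<24$, so $s_2<24-x$ and $s_3<12$; the weight is at most $22+12+10$. Otherwise it is at most $18+14+12$ if $s_1$ is large, and at most $3\cdot14$ if not.

With four items, $s_1\le36-2x<18$ and $s_3\le12$. Also $s_1+s_2\le36-x$, so $s_2<12$ if $s_1$ is medium. The weight is at most $14+10+10+10$ or $12+12+10+10$.

\paragraph{Bundles} Four or more items weigh at least $40$. By (R3), a triple other than the last weighs at least $22+10+10$, $14+12+10$ or $12+12+12$, for $i=1,2,3$ respectively. The last triple has an item above $12$, so it weighs at least $32$.

Every pair consists of medium items, the last pair has a large item, and each other pair has two large items or an item above $C/2$. Without light pairs, this follows from the definition and (R3). Otherwise $g\le C/2$, so by (R2) all items later than $(g,y)$ are at most $y\le16$. Then $(g,y)$ is the last pair, and the assertion follows from (L1) and from (R1) with $z=g$. Thus the last pair weighs at least $32$ and the others at least $36$. The total shortfall is at most $4+4<10$.

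\subsubsection*{Case 3: there is a light pair and $g>12+x$}
Let $h=C-g$, so that $18\le h<24$ and $h<x+y$. If $x>9$, put $r=x$. If $x\le9$, let $B$ be the last bundle with at most four items, let $b^*>9$ be its largest item, and put $r=\min(b^*,C/4)$. In both cases $r\ge x$. With $\rho=(C-r)/3$ we have
\[
9<r\le C/4\le\rho\le12,\qquad r+\rho\ge12+x,\qquad h\le12+\rho .
\]
The last inequality holds because $\rho=12$ if $x>9$, while $h<23$ and $\rho>11$ if $x\le9$.

Let $W=10$ if $y\le12$, and $W=13$ otherwise. Again the first applicable column gives the weight:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
s&\ge g&>12+x&>18&\ge y&>12&>\rho&\ge r&\text{otherwise}\\ \hline
w(s)&36-W&20&18&W&12&9\frac23&9&8\frac13
\end{array}
\]
The weight $12$ is unused when $y\le12$, so $w$ is nondecreasing. Items up to $18$ weigh at most $W$, and items up to $12$ weigh at most $10$. We need two observations.
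\begin{itemize}
\item[(a)] \emph{Two items below $y$ with load at most $12+x$ weigh at most $18$.} Both are at most $12$. If the smaller is below $r$, they weigh at most $9\frac23+8\frac13$. Otherwise the larger is at most $12+x-r\le\rho$, and they weigh $9+9$.
\item[(b)] \emph{Three items with load less than $18+x$ weigh at most $25\frac23$.} Any two of them have load less than $18$. So none reaches $y$, as $x+y>18$; none exceeds $10$, which is less than $\rho$; and at most one reaches $r$.
\end{itemize}

\paragraph{Bins with three items} Here $s_2\le18$. If $s_1\le12+x$, the weight is at most $18+13+13$. If $12+x<s_1<g$, then $s_3<12$, and it is at most $20+13+10$. If $s_1\ge g$, then $s_2+s_3\le h<x+y$, so $s_2$ and $s_3$ are below $y$. For $y\le12$, (a) gives at most $26+18$. For $y>12$, the bound $h\le12+\rho$ forces $s_2\le12$ or $s_3<\rho$, which gives at most $23+9\frac23+9\frac23$ or $23+12+9$.

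\paragraph{Bins with four items} Here $s_1\le36-2x<12+x$ and $s_3\le12$. If $s_1>18$, (b) gives at most $18+25\frac23$. Let $s_1\le18$. If $y\le12$ or $s_2\le12$, the weight is at most $13+3\cdot10$. Otherwise $s_3$ and $s_4$ are below $y$ and have load less than $12+x$, so (a) gives at most $13+13+18$.

\paragraph{Bins with five items} Here $x\le9$, $s_1\le36-3x<12$ and $s_4\le9$. As $r>9$ and $y>18-x\ge9$, both $s_4$ and $s_5$ weigh $8\frac13$. If $s_1\ge y$, then $s_1+s_5>18$, so (b) applies to $s_2,s_3,s_4$ and gives at most $10+25\frac23+8\frac13=44$. If $s_1<y$, then (a) applies to $s_1,s_2$, whose load is at most $36-2x<12+x$. Then $w(s_3)\le w(s_2)\le9$, and the weight is at most $18+9+16\frac23$.

\paragraph{Bundles} By (L1), no bundle up to $(g,y)$ falls short, so we consider only the later ones. In these, by (L2), an item above $y$ weighs at least $18$. Hence items above $12$, $C/3$ and $C/2$ weigh at least $12$, $18$ and $20$ respectively.

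Five or more items weigh more than $36$. A pair has its items at most $g\le18+x$ by (R2) and is not light, so both items exceed $y$ and it weighs at least $36$. By (R3), a triple other than the last weighs at least $20+16\frac23$, $18+12+8\frac13$ or $12+12+12$. The last triple $T$, if there is one, weighs at least $12+16\frac23$, so its shortfall is at most $7\frac13<w(x)$.

Only quadruples remain. If $x>9$, every item weighs at least $9$, and we are done. If $x\le9$, a quadruple other than $B$ rejects $b^*$. Let $i$ be the number of its items of size at least $b^*$; each of them weighs at least $9$.
\begin{itemize}
\item If $i=4$, the quadruple weighs at least $36$.
\item If $i\le2$, its largest item exceeds $C/3$ by (R1), and it weighs at least $18+25$.
\item If $i=3$, its largest item exceeds $\rho$. This follows from \eqref{eq:reject} when $b^*=r$, and otherwise from $b^*>C/4=\rho$. So it weighs at least $9\frac23+9+9+8\frac13=36$.
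\end{itemize}
We are thus done unless $B$ is itself a quadruple. In that event $B$ weighs at least $9+25=34$. Moreover $T$ rejects $b^*$, so it has three items of size at least $r$ or an item above $C/3$. Either way $T$ weighs at least $12+9+9=30$. The total shortfall is at most $2+6<8\frac13\le w(x)$.

This finishes the proof of Lemma~\ref{lem:main}.\qed

\begin{example}
The worst-case list of \citet{Johnson} explains the numbers in Case~3. Take $C=47.7$, with six items each of sizes $g=23.9$, $y=12.15$ and $p=12.1$, and twelve of size $x=11.7$. These sizes weigh $23$, $13$, $12$ and $9$. An optimal packing has six bins $\{g,p,x\}$ and three bins $\{y,y,x,x\}$, each of weight $44$. FFD forms six pairs $\{g,y\}$, two triples of $p$'s and three quadruples of $x$'s, each of weight $36$.
\end{example}

\begin{theorem}[\citealt{GHS}]\label{thm:main}
Let $d=\lfloor\frac9{11}n\rfloor$. On an IDO instance, HFFD with any thresholds $\tau_i\ge\MMS_i^d$ allocates all chores. Consequently, every additive instance has a 1-out-of-$d$ MMS allocation.
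\end{theorem}
\begin{proof}
If HFFD fails, Proposition~\ref{prop:block} gives a blocking sequence of length $n$ for capacity $\tau_\omega$. Its items fit into $d$ bins of that capacity, because $\tau_\omega\ge\MMS_\omega^d$. Lemma~\ref{lem:main} gives $9n<11d\le9n$, a contradiction. For the second statement, take $\tau_i=\MMS_i^d$ and use the IDO reduction.
\end{proof}

\section{Reduction: From HFFD to FFD}\label{sec:reduction}
If one is willing to quote \eqref{eq:dosa}, as \citet{GHS} do, the next lemma replaces the whole proof of Lemma~\ref{lem:main}.

\begin{lemma}[Splitting]\label{lem:split}
Suppose that the items of a blocking sequence of length $n$ for capacity $C$ fit into $d$ bins of capacity $C$. Then there is a list $L$ with $\OPT(L)\le d$ and $\FFD(L)>n$.
\end{lemma}
\begin{proof}
If $A_k$ has load at most $C$, put $A_k'=A_k$. Otherwise, list $A_k$ in nonincreasing order, let $P$ be the longest initial segment of load at most $C$, and let $u$ be the next item. Form $A_k'$ from $P$ as follows: as long as some item later than $A_k$ in the original sequence would fit within capacity $C$, add a new copy of the largest such item. The copies have load less than $u$, so they can take the place of $u$ in the packing. Hence the list $L$ consisting of $A_1',\dots,A_n'$ and $x$ has $\OPT(L)\le d$.

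A modified bundle $A_k'$ still rejects every item $z$ that was later than $A_k$. If $z>u$, all items of $A_k$ counted in \eqref{eq:reject} lie in $P$. If $z\le u$, all items of $P$ are at least $z$, and so is every copy added before $z$ ceases to fit. Now every item later than $A_k'$ has the size of an item that was later than $A_k$. So $A_1',\dots,A_n',x$ is a blocking sequence in which all loads are at most $C$.

Run FFD on $L$, breaking ties by bundle index, with $x$ last. The first bin takes every item of $A_1'$ and, by \eqref{eq:reject}, no other item. In the same way the $k$-th bin receives exactly $A_k'$, and $x$ opens bin $n+1$.
\end{proof}

With \eqref{eq:dosa} this gives $n+1\le\frac{11}9d+\frac69$, and so $9n<11d$. Thus Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}, follows a second time.

\section{Factored Instances}
A cost function is \emph{factored} if each cost divides every larger cost. \citet{GHS} extend a result of \citet{CGJ87} on such costs from FFD to HFFD by a sequence of swaps. Blocking sequences give the extension directly.

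\begin{theorem}[\citealt{GHS}]
On an IDO instance with factored costs, HFFD with thresholds $\tau_i\ge\MMS_i^n$ allocates all chores.
\end{theorem}
\begin{proof}
Otherwise Proposition~\ref{prop:block} gives a blocking sequence of length $n$ for some capacity $C$, whose items fit into $n$ bins of that capacity. All sizes are multiples of the smallest size $x$. Each bundle has load greater than $C-x$, hence at least $x\lfloor C/x\rfloor$, while each bin has load at most $x\lfloor C/x\rfloor$. No room is left for $x$, a contradiction.
\end{proof}

\section{Conclusion}
All that the $9/11$ guarantee needs from HFFD is the rejection inequality \eqref{eq:reject}. The ratio is tight for this algorithm, already for identical agents, so a better guarantee for every $n$ requires a different one. In our analysis the ratio $11/9$ is forced by light pairs. It would be interesting to know whether a rule that avoids them reaches $d=\lfloor\frac56n\rfloor$ with an equally short proof.

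\end{document}
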